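\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}{\medskip\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\begin{document}
\title{Totally skew surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(M)$ be the least dimension of a Euclidean space that contains
the manifold $M$ with pairwise skew tangent spaces. Barali\'c,
Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c asked for the
value of $N(M)$ for surfaces and predicted that $N(\RP^2)=7$. We prove
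this equality. We also determine $N(M)$ for every open surface of
finite type: it is $6$ if $M$ is orientable and $7$ otherwise. Finally,
a single cubic map embeds all closed orientable surfaces in $\R^7$ in a
totally skew way. Except possibly for the torus, $7$ is optimal among
embeddings with nonsingular second fundamental form. This class contains
every embedding that stays totally skew under small perturbations.
\end{abstract}

\section{Introduction}

Two affine subspaces of $\R^N$ are {\em skew} if they are disjoint and
no line in one of them is parallel to a line in the other. A smooth
embedding $f:M^n\to\R^N$ is {\em totally skew} if its affine tangent
spaces at any two different points are skew. We write $N(M)$ for the
least $N$ for which such an embedding exists.

\medskip
Ghomi and Tabachnikov \cite{GT} introduced this invariant. They proved
that $N(M^n)\leq 4n+1$ and $N(S^n)\leq 3n+2$, and they found the values
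$$N(\R)=3,\qquad N(S^1)=4,\qquad N(\R^2)=6.$$
Barali\'c, Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c
\cite{BPSVZ} obtained lower bounds from the Stiefel-Whitney classes of
the configuration space. For example, $N(\RP^n)\geq 4n-1$ when $n$ is a
power of $2$. For the same values of $n$, Norfolk \cite{Nor} later
showed that $N(\R^n)=3n$. Harrison \cite{Har} studied the weaker
condition that no two tangent spaces contain parallel lines, and showed
that it can always be met in $\R^{4n-1}$.

For a surface these results leave $6\leq N(M)\leq 9$, with
$N(S^2)\leq 8$, and with $N(M)\geq 7$ if $M$ is closed and
non-orientable. The first open problem of \cite{BPSVZ} asks for the
exact values for closed and open surfaces, and it singles out $S^2$ and
$\RP^2$. The main conjecture of that paper predicts $N(M)\leq 7$ for
closed surfaces, and hence $N(\RP^2)=7$. To our knowledge the exact
value has so far been known only for planar surfaces.

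\bigskip
Our first result (Theorem~\ref{thm:rp2}) is the equality
$$N(\RP^2)=7.$$
It disagrees with a remark in \cite{Har}, and we explain the reason in
Remark~\ref{rem:davis}. Our second result (Theorem~\ref{thm:open})
answers the question for all open surfaces of finite type:
$$N(M)=6\ \mbox{ if $M$ is orientable},\qquad
  N(M)=7\ \mbox{ if $M$ is non-orientable}.$$

For closed orientable surfaces we prove the predicted bound
$N(M)\leq 7$ (Theorem~\ref{thm:cubic}). The embeddings are restrictions
of the one map
$$\C\times\R\longrightarrow\R^7,\qquad
  (z,q)\longmapsto (z,\ q,\ z^2,\ qz+iz|z|^2).$$
In the opposite direction we find a new obstruction
(Theorem~\ref{thm:euler}). If a closed orientable surface is totally
skew in $\R^6$ and its second fundamental form is nonsingular, then
$$\chi(M)=0.$$
So among such embeddings the optimal dimension is exactly $7$ for the
sphere and for every genus $g\geq 2$. For the sphere, no invariant of
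the vector bundle used in \cite{BPSVZ} can detect this, even on the
unordered configuration space (Remark~\ref{rem:formal}).

\medskip
For closed surfaces, dimension $7$ is out of reach of general position.
It is also too low for the usual removal of singularities, since six of
the seven coordinates already degenerate on a two-dimensional set, which
can cover the surface. For $\RP^2$ we start instead from the Veronese
surface, which degenerates at {\em every} pair of points. Its
perturbations give us a function on each projective line that depends
quadratically on the line, and this extra freedom turns out to be enough.

\medskip
We do not settle the problem of \cite{BPSVZ} completely. With no
hypothesis on the second fundamental form, we obtain only
$6\leq N(M)\leq 7$ for closed orientable surfaces. We do not treat
closed non-orientable surfaces other than $\RP^2$, or surfaces of
infinite type. The remaining questions are listed in the last section.

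\section{Chords and their functionals}

From now on $M$ is a connected smooth surface. An embedding
$f:M\to\R^N$ is totally skew if and only if, for all $x\neq y$, the
equation
\begin{equation}\label{eqn:relation}
df_x(a)+df_y(b)+c\,(f(x)-f(y))=0
\end{equation}
has no non-zero solution $(a,b,c)\in T_xM\times T_yM\times\R$. Any
smooth map with this property is an injective immersion.

\medskip
A {\em proper chord} of $M$ is a pair of distinct points $x,y$. Its
{\em functionals} are the linear forms
$$u\longmapsto du_x(a)+du_y(b)+c\,u(x)+c'u(y)$$
on $C^\infty(M)$. A {\em degenerate chord} is a point $p$ together with
a tangent line $\R v$. Its functionals are the linear combinations of
$$u(p),\qquad \partial_au(p),\qquad \partial_v\partial_bu(p),\qquad
\partial_v^3u(p)\qquad(a,b\in T_pM),$$
computed in a chart. By the chain rule this space does not depend on the
chart. In both cases the functionals form a space of dimension $6$.

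A space $V$ of functions {\em separates} a chord if no non-zero
functional of the chord vanishes on $V$. A map $f$ separates a chord if
the span of $1,f_1,\ldots,f_N$ does. Thus $f$ is totally skew exactly
when it separates all proper chords. Separation of degenerate chords is
the third-order condition of Norfolk \cite{Nor}.

Multiplying $V$ by a positive function does not affect separation.
Suppose that $\dim V\leq N+1$, that $V$ separates all proper chords, and
that $V$ contains a positive function. After dividing by this function
we obtain a totally skew map $M\to\R^N$.

\medskip
In a convex chart put $x=p+sv$ and $y=p-sv$, where $|v|=1$ and
$s\geq0$. Define
$$\Lambda_0(u)=\tfrac12\big(u(x)+u(y)\big),\qquad
\Lambda_1^a(u)=\tfrac12\big(\partial_au(x)+\partial_au(y)\big),$$
$$\Lambda_2^b(u)=\tfrac12\int_{-1}^1\partial_v\partial_bu(p+tsv)\,dt,\qquad
\Lambda_3(u)=\tfrac34\int_{-1}^1(1-t^2)\,\partial_v^3u(p+tsv)\,dt.$$
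For $s>0$, integration by parts gives
$$\Lambda_2^b(u)=\frac{\partial_bu(x)-\partial_bu(y)}{2s},\qquad
\Lambda_3(u)=\frac{3}{s^2}\Big(\Lambda_1^v(u)-\frac{u(x)-u(y)}{2s}\Big).$$
Let $a$ and $b$ run over the two coordinate vectors. We obtain a basis
of the functionals of the chord for every $s\geq0$, the case $s=0$ being
that of the degenerate chord $(p,\R v)$.

\begin{lema}\label{lem:limit}
Let $\omega_j$ be chords with endpoints in a compact subset of $M$, and
let $\ell_j$ be a non-zero functional of $\omega_j$. After rescaling and
passing to a subsequence, $\omega_j$ converges to a chord $\omega$, and
there is a non-zero functional $\ell$ of $\omega$ such that
$\ell_j(u_j)\to\ell(u)$ whenever $u_j\to u$ in $C^3$.
\end{lema}

\begin{pf}
We may assume that the endpoints converge. If the limits are distinct,
expand $\ell_j$ in the values and the partial derivatives at the two
endpoints. If they coincide, expand $\ell_j$ in the basis above, and
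assume that the directions $v_j$ converge. In both cases the basis
depends continuously on the chord and on $u\in C^3$. Rescale the vector
of coefficients to unit length and choose a convergent subsequence.
\end{pf}

For polynomial maps we use the following identity.

\begin{lema}\label{lem:cubic}
Let $x,y\in\R^m$, $v=x-y$ and $p=\frac12(x+y)$. Suppose that
$a+b+cv=0$, and put $d=a-b$ and
$\ell(u)=\partial_au(x)+\partial_bu(y)+c\,(u(x)-u(y))$. Then, for every
polynomial $u$ of degree at most $3$,
$$\ell(u)=\tfrac12\,\partial_v\partial_du(p)-\tfrac{c}{12}\,\partial_v^3u .$$
\end{lema}

\begin{pf}
Since $a=\frac12(d-cv)$ and $b=-\frac12(d+cv)$, we have
$$\ell(u)=\tfrac12\big(\partial_du(x)-\partial_du(y)\big)
+c\Big(u(x)-u(y)-\tfrac12\big(\partial_vu(x)+\partial_vu(y)\big)\Big).$$
The first term is $\frac12\partial_v\partial_du(p)$, because
$\partial_du$ is quadratic. The second is $c$ times the error of the
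trapezoidal rule for the quadratic function $\partial_vu$.
\end{pf}

In particular, let $z$ be a complex coordinate and let a subscript
denote the corresponding component. Then
\begin{equation}\label{eqn:z}
\ell(z^2)=v_zd_z,\qquad
\ell(z|z|^2)=\bar p_z\,v_zd_z+2p_z\re(v_z\bar d_z)-\tfrac c2\,v_z|v_z|^2 .
\end{equation}

\section{Characteristic classes of a M\"obius band}

For closed surfaces the next bound is proved in \cite{BPSVZ}. To cover
the M\"obius band we use unordered pairs, as Davis \cite{Dav} and
Harrison \cite{Har} do.

\begin{prop}\label{prop:lower}
If $M$ is non-orientable, then $N(M)\geq7$.
\end{prop}

\begin{pf}
Let $f:M\to\R^N$ be totally skew, and let $S\subset M$ be an
orientation-reversing circle. Put $T=TM|_S$. Let $K$ be the projective
bundle of $T$ and $\lambda$ its tautological line bundle. For a unit
vector $v\in T$ and a small fixed $r>0$, put $x=\exp(rv)$ and
$y=\exp(-rv)$. Identify the tangent planes along this geodesic by
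parallel transport. The linear map
$$(a,b,c)\longmapsto df_x(a+b)+df_y(a-b)+c\,(f(x)-f(y))$$
is injective, and replacing $v$ by $-v$ has the effect of changing the
signs of $b$ and $c$. Hence
$E=T\oplus(T\otimes\lambda)\oplus\lambda$ is a subbundle of
$K\times\R^N$.

Let $w=w_1(T)$ and $u=w_1(\lambda)$. In $H^*(K;\mathbb F_2)$ we have
$w^2=0$ and $u^2=uw\neq0$. Therefore
$$w(E)=(1+w)\cdot(1+u)(1+u+w)\cdot(1+u)=1+u.$$
So $\overline w_2(E)=u^2\neq0$, and the complement of $E$ has rank
$N-5\geq2$.
\end{pf}

\section{The real projective plane}

Write $\xi=(z,w)\in\C\times\R=\R^3$. Let $\mathcal H$ be the space of
smooth real functions on $\R^3\setminus\{0\}$ that are even and
homogeneous of degree $2$. Division by $|\xi|^2$ identifies $\mathcal H$
with $C^\infty(\RP^2)$. The quadratic forms make up a subspace
$\mathcal Q\subset\mathcal H$ of dimension $6$.

For $n=(\alpha,\beta)\in\C\times\R$ put
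$$h_n=\big(\beta w-\re(\alpha z)\big)^2\in\mathcal Q .$$
For $n\neq0$ let $L_n$ be the projective line $h_n=0$. Every chord,
proper or degenerate, lies on exactly one such line.

\subsection{The functional annihilating quadratic forms}

Choose any basis $e_1,e_2$ of the plane in $\R^3$ that corresponds to
$L_n$. The restriction of $u\in\mathcal H$ to $L_n$ is described by the
$2\pi$-periodic function
$$\hat u(\phi)=u\big(e_1\cos\tfrac\phi2+e_2\sin\tfrac\phi2\big).$$
A chord on $L_n$ has endpoints $\phi_0\pm s$ with $0\leq s\leq\pi/2$.
For $s>0$ define
$$\tau(u)=\frac{\big(\hat u(\phi_0+s)-\hat u(\phi_0-s)\big)\cos s
-\big(\hat u'(\phi_0+s)+\hat u'(\phi_0-s)\big)\sin s}{2\sin^3s}.$$
Integration by parts shows that
$$\tau(u)=-\frac1{2\sin^3s}\int_{-s}^s(\cos t-\cos s)\,
(\hat u'''+\hat u')(\phi_0+t)\,dt.$$
Hence $\tau$ extends continuously to $s=0$, where it equals
$-\frac13(\hat u'''+\hat u')(\phi_0)$. Moreover $|\tau(u)|$ is at most a
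universal constant times $\|\hat u\|_{C^3}$. We extend $\tau$ linearly
to complex-valued functions.

In this section $c$ denotes $\cos s$. Substituting
$\hat u=e^{ik\phi}$ we obtain
\begin{equation}\label{eqn:harmonics}
\tau(e^{ik\phi})=i\,e^{ik\phi_0}P_k(c),\qquad
P_k(c)=\frac{\sin ks\,\cos s-k\cos ks\,\sin s}{\sin^3s},
\end{equation}
and in particular
$$P_0=P_1=0,\qquad P_2=2,\qquad P_3=8c,\qquad P_4=24c^2-4,\qquad
P_5=64c^3-24c .$$
So $\tau$ is a non-zero functional that annihilates $\mathcal Q$.

\begin{lema}\label{lem:kernel}
A functional of a chord of $\RP^2$ that annihilates $\mathcal Q$ is a
multiple of $\tau$.
\end{lema}

\begin{pf}
Take an affine chart containing the chord. There $\mathcal Q$ becomes
the space of polynomials of degree at most $2$. Apply a combination of
$\Lambda_0,\Lambda_1^a,\Lambda_2^b,\Lambda_3$ successively to constant,
linear and quadratic polynomials. If it annihilates all of them, then it
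is a multiple of $\Lambda_3$.

Both $\Lambda_3$ and $\tau$ are linear combinations of four numbers
attached to the restriction of $u$ to the line. These are the values and
the first derivatives at the two endpoints or, for a degenerate chord,
the derivatives of orders $0$ to $3$ at its point. A binary quadratic
form is determined by these four numbers. So, up to a factor, only one
combination annihilates all binary quadratic forms.
\end{pf}

In particular, a different choice of $e_1,e_2$ changes $\tau$ only by a
non-zero factor.

\subsection{Perturbations of the Veronese surface}

\begin{prop}\label{prop:reduction}
Let $g$ be a complex-valued function with real and imaginary parts in
$\mathcal H$. Let $\gamma_n\in\mathcal H$ be a homogeneous quadratic
polynomial in $n$ with coefficients in $\mathcal H$. Suppose that
\begin{equation}\label{eqn:condition}
\big(\tau(g),\,\tau(\gamma_n)\big)\neq(0,0)
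\end{equation}
for every $n\neq0$ and every chord on $L_n$, proper or degenerate. Then
$\RP^2$ has a totally skew embedding in $\R^7$.
\end{prop}

\begin{pf}
Up to non-zero factors, the six coefficients of $h_n$ are the six
quadratic monomials in the real coordinates of $n$. So there is a linear
map $G:\mathcal Q\to\mathcal H$ with $G(h_n)=\gamma_n$. Put
$$V_\varepsilon=\{h+\varepsilon\,G(h)\mid h\in\mathcal Q\}
+\R\cdot\re g+\R\cdot\im g .$$
This space has dimension at most $8$. For small $\varepsilon$ it
contains the positive function $|\xi|^2+\varepsilon\,G(|\xi|^2)$. It is
therefore enough to show that $V_\varepsilon$ separates all proper
chords when $\varepsilon>0$ is small.

Suppose not. Then there are positive numbers $\varepsilon_j\to0$ and
non-zero functionals $\ell_j$ of proper chords such that $\ell_j$
annihilates $V_{\varepsilon_j}$. Let the $j$-th chord lie on $L_{n_j}$,
where $|n_j|=1$. The form $h_{n_j}$ vanishes to second order along this
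line, so $\ell_j(h_{n_j})=0$. Since
$h_{n_j}+\varepsilon_j\gamma_{n_j}\in V_{\varepsilon_j}$, it follows that
$$\ell_j(\gamma_{n_j})=0 .$$
Pass to a subsequence with $n_j\to n$ and apply Lemma~\ref{lem:limit}.
We obtain a non-zero functional of a chord on $L_n$ that annihilates
$\mathcal Q$, $g$ and $\gamma_n$. By Lemma~\ref{lem:kernel} it is a
multiple of $\tau$, and this contradicts (\ref{eqn:condition}).
\end{pf}

\subsection{The choice of $g$ and $\gamma_n$}

Put $E_k=z^{2k}/|\xi|^{2k-2}$. For a parameter $\delta\geq0$ define
\begin{align*}
g&=\frac{z^3w}{|\xi|^2}-\frac\delta8\,\big(E_3-\overline{E_2}\big),\\
\gamma_n&=\frac{|\alpha|^2w^4}{|\xi|^2}
+\im\Big(\frac12\,\bar\alpha^2E_2-\frac\delta{10}\,\alpha\beta\,E_4
+\frac{3\delta^2}{80}\,\beta^2E_5\Big).
\end{align*}
We call the line $w=0$ the {\em equator}.

\begin{lema}\label{lem:away}
For $\delta=0$, condition {\rm(\ref{eqn:condition})} holds for every
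chord that does not lie on the equator.
\end{lema}

\begin{pf}
Every plane in $\R^3$ has an orthonormal basis of the form
$$e_1=(e^{i\sigma},0),\qquad e_2=(i\kappa e^{i\sigma},\rho),\qquad
\kappa^2+\rho^2=1,$$
and $\rho=0$ only for the equator. With $\theta=\phi/2$ we have, on this
line,
$$z=\tfrac12e^{i\sigma}\big((1+\kappa)e^{i\theta}+(1-\kappa)e^{-i\theta}\big),
\qquad w=\rho\sin\theta,\qquad |\xi|=1 .$$
Only the harmonics $e^{\pm2i\phi}$ of $z^3w$ contribute to $\tau$, and
(\ref{eqn:harmonics}) gives
$$\tau(g)=\frac{\rho\,e^{3i\sigma}}{8}
\Big((1+\kappa)^3e^{2i\phi_0}+(1-\kappa)^3e^{-2i\phi_0}\Big).$$
For $\rho\neq0$ this vanishes only if $\kappa=0$ and $\cos2\phi_0=0$.

In that case $\beta=0$, and we may take $|\alpha|=1$. On the line we
have $w^4=\sin^4\theta$ and $E_2=e^{4i\sigma}\cos^4\theta$. Both
$\sin^4\theta$ and $\cos^4\theta$ have top harmonic
$\frac18\cos2\phi$. Therefore
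$$\tau(\gamma_n)=-\tfrac14\sin2\phi_0\,
\Big(1+\tfrac12\im(\bar\alpha^2e^{4i\sigma})\Big)\neq0 ,$$
since $\sin2\phi_0=\pm1$.
\end{pf}

\begin{lema}\label{lem:near}
For all sufficiently small $\delta>0$, condition
{\rm(\ref{eqn:condition})} holds for every chord.
\end{lema}

\begin{pf}
Suppose that it fails for a sequence of positive $\delta\to0$ and a
corresponding sequence of chords. The space of chords is compact, so by
Lemma~\ref{lem:away} their lines converge to the equator. We may thus
normalize $\beta=1$, and then $\alpha\to0$.

Parametrize $L_n$ by $\xi=(e^{i\theta},\re(\alpha e^{i\theta}))$, with
$\phi=2\theta$. Then $|\xi|^2=1+O(|\alpha|^2)$. With errors measured in
the $C^3$ norm on the circle,
$$\frac{z^3w}{|\xi|^2}=\frac\alpha2\,e^{2i\phi}+\frac{\bar\alpha}2\,e^{i\phi}
+O(|\alpha|^3),\qquad E_k=e^{ik\phi}+O(|\alpha|^2),\qquad
\frac{w^4}{|\xi|^2}=O(|\alpha|^4).$$
By (\ref{eqn:harmonics}),
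$$0=\tau(g)=i\alpha\,e^{2i\phi_0}
-i\delta\big(c\,e^{3i\phi_0}+\tfrac14e^{-2i\phi_0}\big)
+O(|\alpha|^3+\delta|\alpha|^2).$$
It follows first that $\alpha=O(\delta)$, and then that
$$\alpha=\delta\big(c\,e^{i\phi_0}+\tfrac14e^{-4i\phi_0}\big)+O(\delta^3).$$
Put $\psi=5\phi_0$. Up to $O(\delta^3)$ we have
$$\bar\alpha\,e^{i\phi_0}=\delta\big(c+\tfrac14e^{i\psi}\big),\qquad
\alpha\,e^{4i\phi_0}=\delta\big(c\,e^{i\psi}+\tfrac14\big).$$
Using (\ref{eqn:harmonics}) again, we find that up to $O(\delta^2)$
\begin{align*}
\delta^{-2}\,\tau(\gamma_n)
&=\Big(c^2+\tfrac12c\cos\psi+\tfrac1{16}\cos2\psi\Big)
+\tfrac25(1-6c^2)\Big(c\cos\psi+\tfrac14\Big)\\
&\qquad+\Big(\tfrac{12}5c^3-\tfrac9{10}c\Big)\cos\psi\\
&=\tfrac25c^2+\tfrac1{10}+\tfrac1{16}\cos2\psi\ \geq\ \tfrac3{80}.
\end{align*}
So $\tau(\gamma_n)>0$ for small $\delta$, a contradiction.
\end{pf}

Combining Lemma~\ref{lem:near} with Propositions~\ref{prop:reduction}
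and~\ref{prop:lower}, we obtain the following result.

\begin{theo}\label{thm:rp2}
$N(\RP^2)=7$.
\end{theo}

\begin{rem}\label{rem:davis}{\rm
Let $n$ be a power of $2$, and let $B$ be the space of unordered pairs
of distinct points in $\RP^n$. Davis \cite{Dav} proved that $B$ does not
immerse in $\R^{4n-2}$. The introduction of \cite{Har} (arXiv version)
states in passing that this implies $N(\RP^n)\geq4n$.
Theorem~\ref{thm:rp2} shows that this is false for $n=2$.

A totally skew embedding realizes $TB\oplus\lambda$ as a subbundle of a
trivial bundle, where $\lambda$ is spanned by $f(x)-f(y)$. The line
bundle $\lambda$ is not trivial over $B$, so it does not simply add one
to the bound of Davis. In fact $\overline w_3(TB\oplus\lambda)=0$ for
$n=2$. To see this, restrict the functionals of each chord to
$\mathcal Q$. The cokernel of this restriction is dual to the trivial
line bundle spanned by $h_n$, and its kernel is spanned by $\tau$. For
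orthonormal bases $e_1,e_2$ the sign of $\tau$ depends only on the
orientation of the projective line. Hence $TB\oplus\lambda$ is stably a
pull-back from the dual projective plane, which has dimension $2$.}
\end{rem}

\section{Closed orientable surfaces}

Following Harrison \cite{Har}, we call an immersion {\em semifree} if
its second fundamental form is nonsingular, that is, if $\II(v,b)\neq0$
for all non-zero tangent vectors $v,b$ at the same point.

\subsection{A cubic embedding}

Let $\rho:\C\to\R$ be a smooth function with regular value $0$ such that
$\{\rho\geq0\}$ is a compact disc with $g$ holes. Then
$$M=\{(z,q)\in\C\times\R\mid q^2=\rho(z)\}$$
is a closed orientable surface of genus $g$. We call the $q$-direction
{\em vertical}. Consider the map
$$F:\C\times\R\to\C\times\R\times\C\times\C=\R^7,\qquad
F(z,q)=(z,\ q,\ z^2,\ qz+iz|z|^2).$$
Graphs of quadratic maps were used for this purpose in \cite{GT}, and
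their correction by cubic terms in \cite{Nor}.

\begin{theo}\label{thm:cubic}
The restriction of $F$ to $M$ is totally skew and semifree. In
particular $N(M)\leq7$ for every closed orientable surface.
\end{theo}

\begin{pf}
Let $x\neq y$ be points of $M$, and let $(a,b,c)$ solve
(\ref{eqn:relation}). The coordinates $z,q$ give $a+b+cv=0$, where
$v=x-y$. So Lemma~\ref{lem:cubic} applies, with $d=a-b$. The coordinate
$z^2$ gives $v_zd_z=0$. Hence one of $v_z,d_z$ is zero, and by
(\ref{eqn:z}) the last coordinate gives
$$v_qd_z+v_z\big(d_q-ic\,|v_z|^2\big)=0 .$$
If $v_z\neq0$, then $d_z=0$, and so $d_q=c=0$. Thus $a-b=a+b=0$.

If $v_z=0$, then $v_q\neq0$, and so $d_z=0$. Also $a_z+b_z=0$, so $a$
and $b$ are vertical. But $x$ and $y$ are distinct points of $M$ on a
vertical line. Hence $q\neq0$ at both, and neither tangent plane
contains a vertical line. Therefore $a=b=0$, and then $c=0$.

Now suppose that $\II(v,b)=0$ for non-zero tangent vectors $v,b$. Since
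$F$ is a graph over $\R^3$, this means that $\partial_v\partial_bF=0$
and that the second fundamental form of $M$ in $\R^3$ vanishes on
$(v,b)$. The coordinate $z^2$ gives $v_zb_z=0$, say $b_z=0$. The last
coordinate then gives $v_zb_q=0$. So both vectors are vertical. But the
Hessian of $q^2-\rho$ is non-zero on a pair of vertical vectors, a
contradiction.
\end{pf}

\subsection{The Euler characteristic obstruction}

\begin{theo}\label{thm:euler}
If a closed orientable surface $M$ has a semifree totally skew embedding
in $\R^6$, then $\chi(M)=0$.
\end{theo}

\begin{pf}
Orient $M$ and give it the induced metric, so that $T=TM$ is a complex
line bundle. Let $\nu$ be the normal bundle, which is oriented and has
rank $4$. We split off a plane bundle $\nu'$ from $\nu$ and compute its
Euler number in two ways.

\smallskip
{\em The bundle $\nu'$.} Write
$$\II(v,b)=A(vb)+\langle v,b\rangle H,$$
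where $A:T\otimes_\C T\to\nu$ is real linear and $H$ is the mean
curvature vector. Since $A(iv^2)=\II(v,iv)\neq0$, the map $A$ is
injective. Let $\nu'$ be the oriented orthogonal complement of its
image.

Each of the forms
$$\II_t(v,b)=A(vb)+t\,\langle v,b\rangle H,\qquad 0\leq t\leq1,$$
is nonsingular. Indeed, for unit vectors $v,b$ we can choose $\vartheta$
with
$\langle e^{i\vartheta}v,e^{-i\vartheta}b\rangle=t\,\langle v,b\rangle$,
and then $\II_t(v,b)=\II(e^{i\vartheta}v,e^{-i\vartheta}b)$.

\smallskip
{\em First computation.} Let $\sigma(x,y)\in\nu_x$ be the normal
component of $f(y)-f(x)$. This is a section of $\pi_1^*\nu$ over
$M\times M$. By (\ref{eqn:relation}) it has no zeros off the diagonal.

Identify a thin tubular neighborhood of the diagonal with a disc bundle
$D\subset T$ by $(x,v)\mapsto(x,\exp_xv)$. There
$\sigma=\frac12\II(v,v)+O(|v|^3)$. Using the forms $\II_t$, we see that
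$\sigma|_{\partial D}$ is homotopic, through nowhere zero sections, to
the section $(v^2,0)$ of $(T\otimes_\C T)\oplus\nu'$. The relative Euler
class of $T\otimes_\C T$ with respect to $v^2$ is $2U$, where $U$ is the
Thom class of $T$. So the Euler number of $\pi_1^*\nu$ is
$$\pm\big\langle 2U\cup e(\nu'),[D,\partial D]\big\rangle
=\pm2\,\langle e(\nu'),[M]\rangle .$$
On the other hand $e(\nu)\in H^4(M)=0$. Therefore $e(\nu')=0$.

\smallskip
{\em Second computation.} For a unit vector $v\in T_p$ and a small
$r>0$, put $x=\exp(rv)$ and $y=\exp(-rv)$. The spaces
$$\mathcal F_r(v)=df(T_x)+df(T_y)$$
form a subbundle of rank $4$ of the trivial bundle $\R^6$ over the
projective bundle $P(T)$. Identify tangent planes by parallel transport.
Then $\mathcal F_r(v)$ is spanned by the vectors
$$\tfrac12\big(df_x(a)+df_y(a)\big)\quad\mbox{and}\quad
\tfrac1{2r}\big(df_x(b)-df_y(b)\big).$$
As $r\to0$ these converge uniformly to $df_p(a)$ and $\II(v,b)$. Since
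$\II$ is nonsingular, $\mathcal F_r(v)$ converges to
$df(T_p)\oplus\II(v,T_p)$.

Continue this deformation through the subbundles
$df(T_p)\oplus\II_t(v,T_p)$, as $t$ goes from $1$ to $0$. The last of
them has orthogonal complement $\nu'$. Hence $\mathcal F_r^\perp$ is
isomorphic to the pull-back of $\nu'$ to $P(T)$.

By total skewness, $f(x)-f(y)$ has a non-zero component in
$\mathcal F_r(v)^\perp$. This component changes sign with $v$. We thus
obtain an odd fibre-preserving map $\Phi$ from the unit circle bundle of
$T$ to that of $\nu'$. Being odd, $\Phi$ has odd degree $m$ on the
fibres. Apply $\Phi$ to a unit vector field with finitely many
singularities. The result is a section of $\nu'$ whose indices are those
of the vector field multiplied by $m$. Therefore
$$\langle e(\nu'),[M]\rangle=m\,\chi(M).$$
Comparing the two computations, we get $\chi(M)=0$.
\end{pf}

By Theorems~\ref{thm:cubic} and~\ref{thm:euler}, the least dimension of
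a semifree totally skew embedding of a closed orientable surface of
genus $g\neq1$ is exactly $7$.

\begin{rem}\label{rem:stable}{\rm
An embedding that stays totally skew under all $C^\infty$-small
perturbations is semifree. Suppose that $\II(v,b)=0$, and let $b_t$ be
the parallel transport of $b$ along $\exp(tv)$. Then
$df(b_t)-df(b_0)=O(t^2)$. Choose a function $\varphi$ with
$d\varphi(b_t)-d\varphi(b_0)=t+O(t^2)$, and put
$$\eta_t=\frac{df(b_t)-df(b_0)}{d\varphi(b_t)-d\varphi(b_0)}=O(t).$$
The map $f-\eta_t\varphi$ sends $b_t$ and $b_0$ to the same vector, so
it is not totally skew.}
\end{rem}

\begin{rem}\label{rem:formal}{\rm
The space $B$ of unordered pairs of distinct points in $S^2$ deformation
retracts onto the space $\RP^2$ of antipodal pairs. There the bundle
$TB\oplus\lambda$ of Remark~\ref{rem:davis} becomes
$$\lambda\oplus\lambda^\perp\oplus(\lambda^\perp\otimes\lambda)
\cong\R^3\oplus T\RP^2 .$$
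Since $\RP^2$ immerses in $\R^3$, this is a subbundle of the trivial
bundle $\R^6$. So the obstruction of Theorem~\ref{thm:euler} cannot be
read off from this bundle.}
\end{rem}

\section{Open surfaces}

Let $M$ be an open surface of finite type, that is, the interior of a
compact connected surface with non-empty boundary. Present $M$ as a disc
with bands. The cores of the bands, joined at the center of the disc,
form a finite graph $\Gamma$ with smooth edges. This graph has
arbitrarily small open neighborhoods diffeomorphic to $M$.

A {\em chord over} $\Gamma$ is a pair of distinct points of $\Gamma$, or
a point of $\Gamma$ with any tangent line of $M$. Suppose that
$f:M\to\R^N$ separates all chords over $\Gamma$. By
Lemma~\ref{lem:limit}, it separates all chords in some compact
neighborhood of $\Gamma$. It is then a totally skew embedding of that
neighborhood, and so $N(M)\leq N$.

\begin{prop}\label{prop:generic}
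Every open surface of finite type has $N(M)\leq7$.
\end{prop}

\begin{pf}
Embed $M$ in a Euclidean space, and let $\mathcal P$ be the space of
restrictions of polynomials of degree at most $3$. This space separates
all chords. The functionals of a chord that annihilate the constants
form a space of dimension $5$. Evaluating a local basis of them on
$f\in\mathcal P^7$ gives a $7\times5$ matrix, which is a surjective
linear function of $f$.

The matrices of rank less than $5$ form a finite union of submanifolds
of codimension at least $3$. The chords over $\Gamma$ form a finite
union of manifolds of dimension at most $2$. By the parametric
transversality theorem, almost every $f\in\mathcal P^7$ separates all
chords over $\Gamma$.
\end{pf}

General position does not suffice in $\R^6$. There we start from a
totally skew plane and show how one band can pass over another.

\begin{prop}\label{prop:six}
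Every orientable open surface of finite type has $N(M)\leq6$.
\end{prop}

\begin{pf}
The map
$$f_0:\C\to\C^3=\R^6,\qquad f_0(z)=(z,\ z^2,\ z|z|^2),$$
separates all chords. For a proper chord, (\ref{eqn:z}) gives first
$d=0$ and then $c=0$. For a degenerate chord the claim follows from
$$\partial_af_0=(a,*,*),\qquad \partial_v\partial_bf_0=(0,2vb,*),\qquad
\partial_v^3f_0=(0,0,6v|v|^2).$$

Since $M$ is orientable, its bands are untwisted. So there is an
immersion $\pi:M\to\C$ whose restriction to $\Gamma$ is injective except
for finitely many transverse double points $p_j=\pi(x_j)=\pi(y_j)$.
Compose $\pi$ with a diffeomorphism of $\C$ so that each $p_j$ is real,
the branch through $x_j$ runs locally along the real axis, and the
branch through $y_j$ runs locally along the line $\re z=p_j$.

Choose smooth functions $\psi_j$ on $M$, equal to $1$ near $x_j$ and to
$0$ near all the other points $x_k,y_k$. Put
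$$f_\varepsilon=f_0\circ\pi
+\varepsilon\sum_j\psi_j\cdot(0,\ 1,\ \bar\pi+2p_j).$$
The map $f_0\circ\pi$ separates all chords over $\Gamma$ except the
pairs $\{x_j,y_j\}$. We show that $f_\varepsilon$ separates all chords
over $\Gamma$ in a fixed neighborhood of these pairs, for every
$\varepsilon>0$. The remaining chords over $\Gamma$ are then separated
for small $\varepsilon$ by Lemma~\ref{lem:limit}, and the proof will be
complete.

Let $x,y\in\Gamma$ be near $x_j,y_j$. Write $\pi(x)=p_j+s$ and
$\pi(y)=p_j+it$, with $s,t$ real. The difference and the midpoint of
these two numbers are
$$v=s-it,\qquad p=p_j+\tfrac12\bar v .$$
Let $(a,b,c)$ solve (\ref{eqn:relation}), with tangent vectors
identified with complex numbers by $\pi$, and put $d=a-b$. The first
coordinate gives $a+b+cv=0$. An affine function $u$ added on the sheet
of $x$ contributes
$$c\,u(\pi(x))+du(a)=c\,u(p)+\tfrac12du(d).$$
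So, by (\ref{eqn:z}), the other two coordinates give
\begin{align*}
vd+\varepsilon c&=0,\\
\bar p\,vd+2p\re(v\bar d)-\tfrac c2v|v|^2
+\varepsilon c\,(\bar p+2p_j)+\tfrac\varepsilon2\,\bar d&=0 .
\end{align*}
If $c=0$, then $vd=0$. The second equation reduces to $d=0$, and so
$a=b=0$.

Otherwise we may take $c=1$. Then $v\neq0$ and $d=-\varepsilon/v$. Put
$$\kappa=\frac{s^2-t^2}{s^2+t^2},\qquad
\mu=\frac12\Big(|v|^2+\frac{\varepsilon^2}{|v|^2}\Big)\geq\varepsilon .$$
The second equation becomes
$$2\varepsilon p_j(1-\kappa)-\varepsilon\kappa\,\bar v-\mu v=0 .$$
Its imaginary part is $t\,(\mu-\varepsilon\kappa)=0$. If $t\neq0$, then
$\kappa<1$ and $\mu-\varepsilon\kappa>0$, which is impossible. So $t=0$
and $\kappa=1$. The equation now reads $s\,(\varepsilon+\mu)=0$, which
contradicts $v\neq0$.
\end{pf}

Every surface contains a copy of $\R^2$, and $N(\R^2)=6$ by \cite{GT}.
Together with Propositions~\ref{prop:lower}, \ref{prop:generic}
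and~\ref{prop:six}, this proves the following theorem.

\begin{theo}\label{thm:open}
Let $M$ be a connected open surface of finite type. Then $N(M)=6$ if $M$
is orientable, and $N(M)=7$ if $M$ is non-orientable.
\end{theo}

\section{Concluding remarks}

\subsection{Spheres of higher dimension}

The bound $N(S^2)\leq7$ extends to $N(S^n)\leq3n+1$ for all $n$. For odd
$n$ this is in \cite{GT}. The general case follows by restricting the
quadratic map used there to a suitable ellipsoid.

Identify $\R^{n+1}$ with the real polynomials $x(t)$ of degree at most
$n$, and restrict $x\mapsto(x,x^2)\in\R^{3n+2}$ to the ellipsoid
$\int_0^1x(t)^2\,dt=1$. The image lies in a hyperplane. By
Lemma~\ref{lem:cubic}, a solution of (\ref{eqn:relation}) satisfies
$v(t)\,d(t)=0$. Hence $d=0$ and $a=b=-\frac c2v$. No chord of an
ellipsoid is tangent to it, so $c=0$.

\subsection{Open problems}

\begin{prob}{\rm
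Can the word ``semifree'' be removed from Theorem~\ref{thm:euler}? A
positive answer would give $N(S^2)=7$, and the same value for every
genus $g\geq2$. One has to decide whether points where $\II$ is singular
can contribute to the Euler numbers in the proof.}
\end{prob}

\begin{prob}{\rm
Is there a totally skew torus in $\R^6$? By
Proposition~\ref{prop:six}, there is a totally skew punctured torus in
$\R^6$.}
\end{prob}

\begin{prob}{\rm
Is $N(M)=7$ for the Klein bottle and for the closed non-orientable
surfaces of higher genus? These are the only closed surfaces for which
the bound $N(M)\leq7$ conjectured in \cite{BPSVZ} is not proved here.}
\end{prob}

\end{document}
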